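\documentclass[11pt,tightenlines,onecolumn,amsmath,amssymb,notitlepage,a4paper]{revtex4-1}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotically Optimal Multi-Axis Control of a Qubit in Unknown Non-Markovian Quantum Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the smallest gate error that amplitude-limited open-loop control can achieve for a qubit that exchanges excitations with an unknown non-Markovian environment. The environment is a finite-dimensional damped auxiliary system, coupled to the qubit at any fixed strength. For two-axis control of amplitude at most $A$ and duration $T$, the least process infidelity of every gate is $\kappa A^{-2}\int_0^T\Gamma\,dt+O(A^{-5/2})$. Here $\Gamma$ is an explicit measure of the noise strength, and $\kappa$ is an explicit algebraic function of the ratio of the qubit splitting to $A$, with $\kappa(0)=\sqrt2$. This value is attained by a pulse built from one detuned, circularly polarized tone. The pulse does not depend on the environment and needs no training data, yet no learned or model-based pulse does better at leading order. Single-axis control, in contrast, has an error floor that no increase in amplitude removes.
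\end{abstract}

\keywords{quantum control, quantum noise, optimal control, open quantum systems}

\maketitle

\section{Introduction}

A quantum gate has to be implemented with a drive of limited strength, in an environment that is seldom known in detail. One response is to learn the effect of the environment from data. Youssry and Nurdin \cite{YN} did this for a qubit coupled to a damped fermionic or bosonic mode. They trained ``graybox'' models on 9000 pulse sequences each, and optimized Gaussian pulse trains on the trained models. In their simulations two control axes outperformed one, and the remaining error was attributed to the constraints on the pulses. They left open the question of what those constraints allow. The graybox method has since been applied to strong classical noise \cite{Auza,Cantone} and to qudits \cite{Qudit}. Most recently it was used to map the best fidelity in a finite pulse library against amplitude and bandwidth \cite{Mayevsky}. These studies are numerical, as is model-based optimization for a damped fluctuator \cite{Rebentrost}, and they do not certify how far a pulse is from the best possible one.

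Analytical methods answer parts of this question. Dynamical decoupling \cite{VKL} and its bounded-strength versions \cite{VK,KLV,YangLi} suppress noise without identifying it. Rigorous upper bounds on the error are available \cite{Hahn,Kosut}, while white noise acting directly on the system cannot be decoupled \cite{GN}. Bath-optimized control \cite{GKL,CBK} gives Euler--Lagrange equations for the best pulse, at second order in the coupling and for a known spectrum. Among converse results, Ref.~\cite{KEV} bounds the dephasing error from below for instantaneous pulses with a minimum spacing. Ref.~\cite{Balada} finds exact minimum times for cancelling classes of static errors to first order.

In this paper, we solve the control problem of \cite{YN} to leading order in the inverse amplitude, over all waveforms and without expanding in the coupling. For the fermionic model simulated there, with coupling $V$ and damping rates $\gamma_L,\gamma_R$, the least process infidelity of any given gate under the constraint $f_x^2+f_y^2\le A^2$ is
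\begin{align}
 \frac{\sqrt2\,|V|^2(\gamma_L+\gamma_R)\,T}{A^2}+O(A^{-5/2}).
 \label{eq:headline}
\end{align}
An explicit pulse attains this value without any information about the environment. The general result covers a class of auxiliary systems of arbitrary finite dimension, and allows the qubit splitting to be comparable to $A$. To our knowledge, neither the optimal constant nor a pulse attaining it was known. The difficulty is that the noise acts along the same two axes as the drive, so no drive of fixed direction averages it away.

Several of our tools are standard. We use the error curve of geometric pulse design \cite{Zeng}, Lindblad's dissipation function \cite{Lindblad}, Pauli averaging \cite{VKL}, and the method of bounding time averages with an auxiliary function \cite{TGD}. Off-resonant driving has long been used for decoupling \cite{LG}, and its effect on qubit relaxation is studied in \cite{Jing}. The new steps are a nonperturbative reduction of the gate error to a geometric control problem, and the exact solution of that problem.

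The remainder of the paper has three parts. Section~\ref{sec:methods} sets up the dynamics and the noise models, solves the geometric problem and constructs the pulse. Section~\ref{sec:results} states and proves the bounds on the gate error and discusses their scope. Section~\ref{sec:conclusion} concludes.

\section{Methods}
\label{sec:methods}

\subsection{System Dynamics}

As in \cite{YN}, the qubit has the control Hamiltonian
\begin{align}
 H_{\rm ctrl}(t)=\tfrac12\,\Omega(t)\cdot\sigma,\qquad \Omega(t)=(f_x(t),f_y(t),\omega_s),\qquad 0\le t\le T,
\end{align}
with bounded measurable $f_x,f_y$. We call a control \emph{admissible} if $f_x^2+f_y^2\le A^2$. The qubit is coupled to a finite-dimensional auxiliary system through
\begin{align}
 H_{\rm sa}=\sigma_+\otimes B+\sigma_-\otimes B^\dagger=\sigma_x\otimes B_1+\sigma_y\otimes B_2,
\end{align}
where $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$, $B_1=(B+B^\dagger)/2$ and $B_2=i(B-B^\dagger)/2$. The joint state obeys $\dot\rho=-i[H_{\rm ctrl}+H_{\rm sa},\rho]+\mathcal L\rho$, where
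\begin{align}
 \mathcal L\rho=-i[H_{\rm a},\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big)
\end{align}
acts on the auxiliary alone. The auxiliary starts in a state $\rho_{\rm a}(0)$, uncorrelated with the qubit, and tracing it out at time $T$ gives a qubit channel $\mathcal E$. The process infidelity with respect to a target gate $G$ is
\begin{align}
 \varepsilon=\frac14\sum_{j=x,y,z}(1-\Lambda_j),\qquad \Lambda_j=\tfrac12\tr\big(G\sigma_jG^\dagger\,\mathcal E(\sigma_j)\big).
\end{align}
Equivalently, $1-\varepsilon$ is the overlap of the normalized Choi states of $\mathcal E$ and $G$.

Let $U(t)$ be the propagator of $H_{\rm ctrl}$, and define $R(t)\in SO(3)$ by $U(v\cdot\sigma)U^\dagger=(Rv)\cdot\sigma$, so that $\dot Rv=\Omega\times Rv$. With $n=e_x+ie_y$, the error curve is
\begin{align}
 y(t)=\int_0^tR(t')^{\mathsf T}n\,dt'\in\mathbb C^3 .
\end{align}
For $v\in\mathbb C^3$ put $K_v=(\re v\cdot\sigma)\otimes B_1+(\im v\cdot\sigma)\otimes B_2$, and write $K(t)=K_{y(t)}$. Then $U^\dagger H_{\rm sa}U=\dot K$, whose norm is bounded independently of the control.

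From now on we work in the frame of $U$. We let $\rho(t)$ be the joint state for a maximally mixed input, and $X_j(t)$ the target observables evolved backwards in time:
\begin{align}
 \dot\rho&=-i[\dot K,\rho]+\mathcal L\rho, & \rho(0)&=\tfrac12I\otimes\rho_{\rm a}(0),\label{eq:forward}\\
 \dot X_j&=-i[\dot K,X_j]-\mathcal L^\dagger X_j, & X_j(T)&=U(T)^\dagger G\sigma_jG^\dagger U(T)\otimes I.\label{eq:backward}
\end{align}
For Hermitian $X$, define
\begin{align}
 D_\rho(X)=\sum_k\tr\big(\rho\,[L_k,X]^\dagger[L_k,X]\big)\ge0 .
\end{align}
Both of our bounds start from the following exact formula.

\begin{lemma}\label{lem:identity}
For every control and every gate,
\begin{align}
 8\varepsilon=\sum_j\Big[\tr\big(\rho(0)(X_j(0)-\sigma_j)^2\big)+\int_0^TD_{\rho(t)}(X_j(t))\,dt\Big].
 \label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
The identity $\mathcal L^\dagger(X^2)-\{X,\mathcal L^\dagger X\}=\sum_k[L_k,X]^\dagger[L_k,X]$ gives $\frac d{dt}\tr(\rho X_j^2)=D_\rho(X_j)$. Since $X_j(T)^2=I$, the integral in \eqref{eq:identity} equals $1-\tr(\rho(0)X_j(0)^2)$. By duality, $\Lambda_j=\tr(\rho(0)\sigma_jX_j(0))$, and $\sigma_j$ commutes with $\rho(0)$. The bracket therefore equals $2-2\Lambda_j$.
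\end{proof}

\subsection{Non-Markovian quantum noise models}
\label{sec:noise}

We assume that $B\ne0$ and that the environment has two properties.
\begin{itemize}
\item[(E1)] \emph{It has no preferred phase.} There is a Hermitian operator $N$ on the auxiliary with $[N,H_{\rm a}]=[N,\rho_{\rm a}(0)]=0$, $[N,B]=-B$, and $[N,L_k]=\mu_kL_k$ for real numbers $\mu_k$.
\item[(E2)] \emph{It is fully damped.} The only Hermitian operators on the auxiliary that commute with every $L_k$ are multiples of $I$, and $\rho_{\rm a}(0)$ has full rank.
\end{itemize}
Nothing is assumed about the size of $B$, and the noise need not be Gaussian or stationary. With $\rho_{\rm a}(t)=e^{t\mathcal L}\rho_{\rm a}(0)$, the noise strength is
\begin{align}
 \Gamma(t)=\sum_k\tr\Big(\rho_{\rm a}(t)\big([L_k,B]^\dagger[L_k,B]+[L_k,B^\dagger]^\dagger[L_k,B^\dagger]\big)\Big).
 \label{eq:Gamma}
\end{align}
Conjugation by $\sigma_x$ reverses $\omega_s$ and exchanges $B$ with $B^\dagger$. It preserves $\Gamma$ and both assumptions (replace $N$ by $-N$), so we take $\omega_s\ge0$.

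\subsubsection{Fermionic and bosonic noise}

Both environments simulated in \cite{YN} satisfy these assumptions. The fermionic one has a two-level auxiliary with $B=Vc$, jump operators $\sqrt{\gamma_L}\,c$ and $\sqrt{\gamma_R}\,c^\dagger$, $H_{\rm a}=\omega_dc^\dagger c$, and a thermal initial state. Here $N=c^\dagger c$, and $[c,c^\dagger]^2=I$ gives
\begin{align}
 \Gamma=|V|^2(\gamma_L+\gamma_R).
\end{align}
In the bosonic one, $c$ is replaced by the annihilation operator of an oscillator truncated to $d$ levels. Then $\Gamma(t)=|V|^2(\gamma_L+\gamma_R)\,[1+d(d-2)P(t)]$, where $P(t)$ is the population of the highest level in $\rho_{\rm a}(t)$.

\subsubsection{Consequences of the assumptions}

In what follows, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_{L^2}$ is the $L^2$ norm on $[0,T]$. Constants, including those in $O(\cdot)$, may depend on the environment and on $T$, but never on the control or the gate. We record four facts.

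First, keeping only the no-jump term in the solution of \eqref{eq:forward} gives
\begin{align}
 \rho(t)\ge\mu I\quad(0\le t\le T),
 \label{eq:positive}
\end{align}
with $\mu>0$ independent of the control. Indeed, the no-jump propagator shrinks squared norms by at most a factor $\exp(-t\|\sum_kL_k^\dagger L_k\|)$. The same argument applies to $\rho_{\rm a}(t)$. The operator $B=-[N,B]$ is traceless and nonzero, so by (E2) $B_1$ and $B_2$ do not both commute with all $L_k$. Hence the smooth function $\Gamma$ is strictly positive on $[0,T]$.

Second, let $Y$ be a Hermitian joint operator with $\tr_{\rm a}Y=0$. Expanding $Y$ in Pauli operators of the qubit, (E2) shows that $[L_k,Y]=0$ for all $k$ only if $Y=0$. By \eqref{eq:positive} and finite dimensionality,
\begin{align}
 D_{\rho(t)}(Y)\ge\mu'\|Y\|^2
 \label{eq:coercive}
\end{align}
for a constant $\mu'>0$.

Third, put $\rho_0(t)=\frac12I\otimes\rho_{\rm a}(t)$. Then
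\begin{align}
 \sup_t\|\rho(t)-\rho_0(t)\|=O\big(\sup_t|y(t)|\big).
 \label{eq:state}
\end{align}
To see this, note that $\tilde\rho=\rho+i[K,\rho]$ starts at $\rho_0(0)$ and satisfies $\dot{\tilde\rho}=\mathcal L\rho+i[K,\dot\rho]=\mathcal L\tilde\rho+O(|y|)$.

Fourth, (E1) implies that $\rho_{\rm a}(t)$ commutes with $N$. The operator $[L_k,B]^\dagger[L_k,B^\dagger]$ raises $N$ by two, so its expectation vanishes. For $\alpha,\beta\in\{1,2\}$ it follows that
\[
 \re\sum_k\tr\big(\rho_{\rm a}(t)[L_k,B_\alpha]^\dagger[L_k,B_\beta]\big)=\begin{cases}\Gamma(t)/4,&\alpha=\beta,\\0,&\alpha\ne\beta.\end{cases}
\]
For real $v$ we have $-i[v\cdot\sigma,\sigma_j]=2(v\times e_j)\cdot\sigma$ and $\sum_j|v\times e_j|^2=2|v|^2$. Therefore
\begin{align}
 \sum_jD_{\rho_0(t)}\big(-i[K_v,\sigma_j]\big)=2\Gamma(t)|v|^2\qquad(v\in\mathbb C^3).
 \label{eq:isotropy}
\end{align}

\subsection{The geometric control problem}
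\label{sec:geometry}

Equations \eqref{eq:identity} and \eqref{eq:isotropy} suggest that a good pulse has $\varepsilon\approx\frac14\int\Gamma|y|^2dt$, which we justify in Section~\ref{sec:results}. Here we minimize the long-time average of $|y|^2$.

Put $s=At$, $\delta=\omega_s/A$ and $w=(f_x+if_y)/A$, so that $|w|\le1$. A prime denotes $d/ds$. The vector $z=ARy$ obeys
\begin{align}
 z'=n+(\re w,\im w,\delta)\times z .
 \label{eq:z}
\end{align}
In the complex coordinates $p=z_x-iz_y$, $r=-iz_z$, $q=z_x+iz_y$, this reads
\begin{align}
 p'=2-\bar wr-i\delta p,\qquad r'=\tfrac12(wp-\bar wq),\qquad q'=wr+i\delta q,
 \label{eq:prq}
\end{align}
and $|z|^2=|r|^2+\frac12(|p|^2+|q|^2)$.

Let $\theta$ be the smallest positive root of
\begin{align}
 1-2\theta^4=\delta\theta\,(3+5\theta^2-\delta\theta^3).
 \label{eq:quartic}
\end{align}
The left side exceeds the right side at $0$ and does not exceed it at $\min\{2^{-1/4},1/(3\delta)\}$. Thus the root exists, with $\theta^4\le\frac12$ and $\delta\theta\le\frac13$. Define
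\begin{align}
 h=\theta^{-1}-\theta-\delta,\qquad \nu=\frac{\theta^{-1}-\delta}{2},\qquad
 \kappa(\delta)=\frac{2+\theta^2+h^2}{2(1+\delta h)^2}.
 \label{eq:kappa}
\end{align}
As $\delta\to0$, we have $\theta=2^{-1/4}+O(\delta)$, $\nu=2^{-3/4}+O(\delta)$ and $\kappa=\sqrt2+O(\delta)$.

We also need the quantities
\[
 m=\frac{\theta^2}{1+\theta^2},\quad r_*=\frac2{1+\delta h},\quad p_*=hr_*,\quad q_*=\theta r_*,\quad
 \lambda=(2+2m-m\delta\theta)r_*,\quad b=\lambda\delta .
\]
The bounds on $\theta$ give $m\le\sqrt2-1$ and $m\delta\le\frac16$. Equation \eqref{eq:quartic} is equivalent to $h=\delta(2+2m-m\delta\theta)+m\theta$, so $h,p_*,r_*,q_*$ and $\lambda$ are positive. Substitution yields
\begin{align}
 r_*+\delta p_*&=2, & p_*+q_*&=2\nu r_*, & (2\nu+\delta)q_*&=r_*,\label{eq:primal}\\
 p_*-mq_*&=b, & 2(1+m)r_*-m\delta q_*&=\lambda, & (1-2m)q_*&=m(p_*+\delta r_*).\label{eq:dual}
\end{align}
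By \eqref{eq:primal}, the system \eqref{eq:prq} has the solution
\begin{align}
 w=e^{-i\nu s},\qquad p=-ip_*,\qquad r=r_*w,\qquad q=iq_*w^2 ,
 \label{eq:orbit}
\end{align}
along which $|z|^2=4\kappa$. We denote its value at $s=0$ by $z_*$. The next lemma shows that no control has a smaller long-time average. It includes a disturbance $e$, which will represent the effect of the environment.

\begin{lemma}\label{lem:calibration}
We have $\lambda=4\kappa(\delta)$ and $(1+2\delta^2)^{-1}\le\kappa(\delta)\le\sqrt2$. Let
\begin{align}
 \Phi(z)=\lambda\re p+m\,\frac{\re(q\bar r^2)}{|r|},
\end{align}
where the last term is zero if $r=0$. Suppose that $z$ is absolutely continuous and satisfies $z'=n+(\re w,\im w,\delta)\times z+e$ with $|w|\le1$. Then, almost everywhere,
\begin{align}
 |z|^2+\frac{d}{ds}\Phi(z)\ge4\kappa(\delta)-C(1+|z|)\,|e|,
 \label{eq:calibration}
\end{align}
where $C$ is an absolute constant.
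\end{lemma}

\begin{proof}
\emph{Step 1: a quadratic form.} On $\mathbb R^3$ let
\[
 Q(x)=\tfrac12x_1^2+(1+m)x_2^2+(\tfrac12-m)x_3^2-mx_3(x_1+\delta x_2),\qquad x_*=(p_*,r_*,q_*).
\]
Equation \eqref{eq:dual} says that $\nabla Q(x_*)=(b,\lambda,0)$. Euler's identity then gives $Q(x_*)=\frac\lambda2(\delta p_*+r_*)=\lambda$. On the other hand, \eqref{eq:primal} gives $q_*(p_*+q_*+\delta r_*)=r_*^2$, so $Q(x_*)=r_*^2+\frac12(p_*^2+q_*^2)=4\kappa$. Hence $\lambda=4\kappa$. The upper bound on $\kappa$ follows from $\lambda\le2(1+m)r_*$ and $r_*\le2$. The lower bound follows from the Cauchy--Schwarz inequality applied to $r_*+\delta p_*=2$.

Using $2x_1x_3\le\frac{q_*}{p_*}x_1^2+\frac{p_*}{q_*}x_3^2$ and $2x_2x_3\le\frac{q_*}{r_*}x_2^2+\frac{r_*}{q_*}x_3^2$ together with \eqref{eq:dual}, we find $Q(x)\ge\frac b{2p_*}x_1^2+\frac\lambda{2r_*}x_2^2\ge0$. Consequently,
\begin{align}
 Q(x)+\lambda(2-x_2-\delta x_1)=\lambda+Q(x-x_*)\ge\lambda .
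 \label{eq:Qbound}
\end{align}
Since $b\le p_*$ and $\lambda\le3r_*$, we also have
\begin{align}
 \lambda-\tfrac12b^2=\tfrac12\lambda(2-\delta b)\ge\tfrac12\lambda r_*\ge\tfrac16\lambda^2 .
 \label{eq:slack}
\end{align}

\emph{Step 2: reductions.} The function $\Phi$ is locally Lipschitz, so $\Phi(z(s))$ is absolutely continuous. At almost every $s$ with $r(s)=0$ we also have $r'(s)=0$. The second term of $\Phi$ is bounded by $m|q||r|$, so its derivative vanishes there. The left side of \eqref{eq:calibration} is then at least
\[
 \tfrac12|p|^2+\lambda(2+\delta\im p)-C|e|\ge2\lambda-\tfrac12b^2-C|e|\ge\lambda-C|e|.
\]

Where $r\ne0$, we have $|\nabla\Phi|\le C(1+|z|)$, so it suffices to treat $e=0$. Call the left side of \eqref{eq:calibration} $\mathcal H$. For fixed $z$ it is affine in $w$, so we may assume that $w=u+iv$ with $u^2+v^2=1$. The map $(p,r,q,w)\mapsto(p,e^{i\phi}r,e^{2i\phi}q,e^{i\phi}w)$ preserves \eqref{eq:prq}, $|z|$ and $\Phi$. We may therefore also assume that $r>0$ at the instant considered.

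\emph{Step 3: eliminating $p$ and $\re q$.} Write $q=q_1+iq_2$. The derivative of $\re(q\bar r^2)/|r|$ is $r\re q'+2\re(q\bar r')-q_1\re r'$. Inserting \eqref{eq:prq} gives
\begin{align*}
 \mathcal H={}&r^2+\tfrac12(|p|^2+q_1^2+q_2^2)+\lambda(2-ur)+b\im p\\
 &+m\Big[ur^2-\delta rq_2+\re\big((\tfrac12q_1-iq_2)wp\big)-u(\tfrac12q_1^2+q_2^2)+\tfrac12vq_1q_2\Big].
\end{align*}
The terms containing $p$ have minimum $-\frac12|m(\frac12q_1-iq_2)w-ib|^2$. Expanding this square,
\begin{align*}
 \mathcal H\ge{}&2\lambda-\tfrac12b^2+(1+mu)r^2-\lambda ur-m\delta rq_2+\tfrac12(1-m^2-2mu)q_2^2-mbuq_2\\
 &+\tfrac12(1-\tfrac14m^2-mu)q_1^2+\tfrac12mvq_1(q_2+b).
\end{align*}
Now $1-\frac14m^2-mu\ge\frac12$ and $v^2\le2(1-u)$. The second line is thus at least
\[
 -\tfrac14m^2v^2(q_2+b)^2\ge-\tfrac12(1-u)m^2(q_2+b)^2 .
\]
This leaves a lower bound $\mathcal H\ge g(u)$ with $g$ affine in $u\in[-1,1]$.

\emph{Step 4: the two endpoints.} The value $g(1)$ is the left side of \eqref{eq:Qbound} at $x=(b+mq_2,r,q_2)$, so $g(1)\ge\lambda$. At the other endpoint,
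\[
 g(-1)=2\lambda-\tfrac12b^2+\lambda r+(1-m)r^2-m\delta rq_2+\tfrac12(1+2m-3m^2)q_2^2+(1-2m)mbq_2-m^2b^2 .
\]
Here $\lambda r\ge0$ and $(1-m)r^2-m\delta rq_2\ge-q_2^2/72$. The remaining coefficient of $q_2^2$ is at least $\frac12-\frac1{72}>\frac14$, and $\frac14q_2^2+(1-2m)mbq_2\ge-m^2b^2$. Using $mb\le\lambda/6$ and \eqref{eq:slack},
\[
 g(-1)\ge2\lambda-\tfrac12b^2-2m^2b^2\ge\lambda+\tfrac16\lambda^2-\tfrac1{18}\lambda^2>\lambda .
\]
Thus $\mathcal H\ge\lambda=4\kappa$.
\end{proof}

\subsection{Pulse construction}
\label{sec:pulse}

To turn the orbit \eqref{eq:orbit} into a gate, we need to enter and leave it quickly. Fix $\delta_0\ge0$, on which constants may now depend. Write $\hat y=Ay$, so that $\hat y'=R^{\mathsf T}n$.

\begin{lemma}\label{lem:steering}
For each $\delta\in[0,\delta_0]$ there is a duration $\tau$, bounded in terms of $\delta_0$, with the following property. Any state $(R,\hat y)$ with $|\hat y|\le3$ can be steered to any other such state in scaled time exactly $\tau$, using $|w|\le1$.
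\end{lemma}

\begin{proof}
In the frame rotating with the drift, every rotation is a product of three rotations about $x,y,x$ through angles in $[-\pi,\pi]$. Hence $R$ can be moved to any prescribed value in time $3\pi$. Such a transfer changes $\hat y$ by at most $3\pi\sqrt2$ in norm.

Put $W=\sqrt{1+\delta^2}$. The constant control $w=e^{i\phi}$, applied for time $2\pi/W$, makes one full turn about the axis $(\cos\phi,\sin\phi,\delta)/W$. It restores $R$ and adds $2\pi W^{-3}e^{i\phi}R^{\mathsf T}(\cos\phi,\sin\phi,\delta)$ to $\hat y$. A pair of turns with phases $\phi$ and $\phi+\pi$ therefore adds $2\pi W^{-3}R^{\mathsf T}(n+e^{2i\phi}\bar n)$. Use $N_0$ such pairs at each of two values of $\phi$. In time $8\pi N_0/W$, this adds
\[
 2\pi W^{-3}R^{\mathsf T}(2N_0n+\zeta\bar n),
\]
where $\zeta$ can be any complex number with $|\zeta|\le2N_0$.

Now visit six rotations for which $R^{\mathsf T}n$ equals $\pm(e_x+ie_y)$, $\pm(e_y+ie_z)$ and $\pm(e_z+ie_x)$. Perform these turns at each of them, and then move to the required final rotation. The terms $2N_0R^{\mathsf T}n$ cancel. The vectors $R^{\mathsf T}\bar n$ span $\mathbb C^3$, and the seven transfers contribute at most $21\pi\sqrt2$ in norm, whatever the six numbers $\zeta$ are. For $N_0$ large enough in terms of $\delta_0$, solving a linear system for these numbers gives the required final $\hat y$. The duration is $\tau=21\pi+48\pi N_0/W$.
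\end{proof}

Let $M=\lceil\sqrt A\,\rceil$. The pulse consists of $4M$ \emph{arcs} of equal duration $\Delta$, separated and flanked by $4M+1$ \emph{connections} of duration $\tau/A$. The value of $\Delta$ is fixed by the total time $T$, and it is positive for large $A$. An arc starting at time $t_0$ is the tone
\begin{align}
 f_x(t)+if_y(t)=A\,e^{-i\nu A(t-t_0)} .
 \label{eq:tone}
\end{align}
Let $P_0,\dots,P_3$ be the rotations induced by $\sigma_0=I,\sigma_x,\sigma_y,\sigma_z$. The connections are given by Lemma~\ref{lem:steering}, which applies because $|z_*|^2\le4\sqrt2<9$. They are chosen so that successive arcs start at
\[
 (R,\hat y)=(P_l,P_l^{\mathsf T}z_*),\qquad l=0,1,2,3,0,1,\dots
\]
Every arc then follows the orbit \eqref{eq:orbit}. The last connection ends with $\hat y=0$ and with $R$ equal to the rotation induced by $G$.

This pulse is admissible, and no property of the environment enters its construction. The connections occupy a fraction $O(A^{-1/2})$ of the gate time.

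\section{Results}
\label{sec:results}

\subsection{Optimal gate error}

\begin{theorem}[Multi-axis control]\label{thm:main}
Fix an environment satisfying (E1) and (E2), a duration $T>0$ and a number $\delta_0\ge0$. There are constants $C$ and $A_0$ such that the following holds for all $A\ge A_0$, all $\delta=\omega_s/A\in[0,\delta_0]$ and every gate $G$.
\begin{itemize}
\item[(a)] Every admissible control has
\[
 \varepsilon\ge\frac{\kappa(\delta)}{A^2}\int_0^T\Gamma(t)\,dt-CA^{-8/3}.
\]
\item[(b)] The pulse of Section~\ref{sec:pulse} has
\[
 \varepsilon\le\frac{\kappa(\delta)}{A^2}\int_0^T\Gamma(t)\,dt+CA^{-5/2}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:fixed}
For fixed $\omega_s$, the least infidelity of any given gate over admissible controls is $\sqrt2\,A^{-2}\int_0^T\Gamma\,dt+O(A^{-5/2})$. Under the per-axis constraint $|f_x|,|f_y|\le A$, it lies between $1/\sqrt2$ and $\sqrt2$ times $A^{-2}\int_0^T\Gamma\,dt$, up to $O(A^{-5/2})$.
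\end{corollary}

The first statement follows from $\kappa(\delta)=\sqrt2+O(\delta)$, and it includes \eqref{eq:headline}. The second holds because the square of allowed values lies between the discs of radii $A$ and $\sqrt2A$.

\begin{theorem}[Single-axis control]\label{thm:single}
Fix an environment satisfying (E1) and (E2) and a duration $T>0$. There is a constant $c_0>0$ such that every control with $f_y=0$, of any amplitude, has
\[
 \varepsilon\ge c_0\min\{T^2,\omega_s^{-2}\}
\]
for every $\omega_s$ and every gate.
\end{theorem}

\subsection{Lower bounds}

A control might lower the error by using the auxiliary as a temporary memory, which a weak-coupling expansion would not detect. The next lemma rules out a leading-order gain of this kind. It needs no bound on the amplitude or on $\omega_s$.

\begin{lemma}\label{lem:reduction}
For every control and every gate,
\begin{align}
 \|y\|_{L^2}+|y(T)|=O(\sqrt\varepsilon).
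 \label{eq:ysmall}
\end{align}
Moreover, there is an absolutely continuous $\xi:[0,T]\to\mathbb C^3$ with $\sup|\xi|+\|\dot\xi\|_{L^2}=O(\sqrt\varepsilon)$ such that
\begin{align}
 \varepsilon\ge\frac14\int_0^T\Gamma\,|y+\xi|^2\,dt-O(\varepsilon^{4/3}).
 \label{eq:reduction}
\end{align}
\end{lemma}

\begin{proof}
Write $X_j=\bar X_j\otimes I+Y_j$ with $\tr_{\rm a}Y_j=0$. The first term commutes with every $L_k$, so $D_\rho(X_j)=D_\rho(Y_j)$. Equations \eqref{eq:identity}, \eqref{eq:positive} and \eqref{eq:coercive} give
\begin{align}
 \|Y_j\|_{L^2}+\|Y_j(0)\|+\|\bar X_j(0)-\sigma_j\|=O(\sqrt\varepsilon).
 \label{eq:apriori}
\end{align}
Take the partial trace of \eqref{eq:backward}. Since $B_1,B_2$ are traceless and $\mathcal L^\dagger(\bar X_j\otimes I)=0$, we get $d\bar X_j/dt=O(\|Y_j\|)$. Hence $\bar X_j(t)=\sigma_j+O(\sqrt\varepsilon)$ uniformly in $t$.

Put $Z_j=Y_j+i[K,\sigma_j]$. Then $Z_j(0)=Y_j(0)$, and \eqref{eq:backward} gives
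\[
 \dot Z_j=-i[\dot K,(\bar X_j-\sigma_j)\otimes I]+O(\|Y_j\|).
\]
It follows that
\begin{align}
 \sup_t\|Z_j\|+\|\dot Z_j\|_{L^2}=O(\sqrt\varepsilon).
 \label{eq:Zsmall}
\end{align}
By \eqref{eq:isotropy} and the positivity of $\Gamma$, we have $|y|=O(\sum_j\|Y_j-Z_j\|)$. Together with \eqref{eq:apriori}, \eqref{eq:Zsmall} and $Y_j(T)=0$, this proves \eqref{eq:ysmall}.

Let $y_{\max}=\sup|y|$. Since $y(0)=0$ and $|\dot y|=\sqrt2$, we have $|y|\ge y_{\max}/2$ on an interval of length $y_{\max}/(2\sqrt2)$. Thus \eqref{eq:ysmall} implies $y_{\max}=O(\varepsilon^{1/3})$. By \eqref{eq:state} and \eqref{eq:apriori}, replacing $\rho$ by $\rho_0$ in the integral in \eqref{eq:identity} costs $O(\varepsilon^{4/3})$, so
\begin{align}
 8\varepsilon\ge\int_0^T\sum_jD_{\rho_0(t)}(Y_j)\,dt-O(\varepsilon^{4/3}).
 \label{eq:replace}
\end{align}

The integrand is a positive semidefinite real quadratic form in the triple $\mathbf Y=(Y_x,Y_y,Y_z)$. Denote its bilinear form by $\langle\cdot,\cdot\rangle_t$. Let $Jv=(-i[K_v,\sigma_j])_j$, so that $\mathbf Y=Jy+\mathbf Z$. Define a real-linear map $\Pi_t$ from triples to $\mathbb C^3$ by
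\[
 \langle\mathbf Y,Jv\rangle_t=2\Gamma(t)\re\big(\bar v\cdot\Pi_t\mathbf Y\big)\qquad\text{for all }v\in\mathbb C^3 .
\]
This map is smooth in $t$ and independent of the control. By \eqref{eq:isotropy}, $\Pi_tJ$ is the identity, and Bessel's inequality gives $\langle\mathbf Y,\mathbf Y\rangle_t\ge2\Gamma|\Pi_t\mathbf Y|^2$. Set $\xi=\Pi_t\mathbf Z$. Then $\Pi_t\mathbf Y=y+\xi$, so \eqref{eq:replace} yields \eqref{eq:reduction}. The bounds on $\xi$ follow from \eqref{eq:Zsmall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $\varepsilon\le\sqrt2A^{-2}\int\Gamma\,dt$, since otherwise the claim follows from $\kappa\le\sqrt2$. Put $z=AR(y+\xi)$. As a function of $s=At$, it satisfies the hypothesis of Lemma~\ref{lem:calibration} with $e=R\dot\xi$. By Lemma~\ref{lem:reduction},
\[
 |z|_{t=0}+|z|_{t=T}+\|z\|_{L^2}=O(1),\qquad \|e\|_{L^2}=O(A^{-1}).
\]
Multiply \eqref{eq:calibration} by $\Gamma$, integrate over $t$, and integrate by parts:
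\[
 \int_0^T\Gamma|z|^2dt\ge4\kappa\int_0^T\Gamma\,dt-\frac1A\big[\Gamma\Phi(z)\big]_0^T+\frac1A\int_0^T\dot\Gamma\,\Phi(z)\,dt-C\int_0^T\Gamma(1+|z|)|e|\,dt .
\]
Since $|\Phi(z)|=O(|z|+|z|^2)$, each of the last three terms is $O(A^{-1})$. Substituting into \eqref{eq:reduction}, with $|y+\xi|=|z|/A$ and $\varepsilon^{4/3}=O(A^{-8/3})$, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\eta=\re y$, so that $\dot\eta=R^{\mathsf T}e_x$ is a unit vector. If $f_y=0$, then $|\ddot\eta|=|\Omega\times e_x|=\omega_s$, whatever $f_x$ is. Put $\ell=\min\{T,\omega_s^{-1}\}$. On an interval of length $\ell$, the component of $\eta$ along its tangent at the midpoint has derivative at least $\frac12$. The integral of $|\eta|^2$ over that interval is therefore at least $\ell^3/48$. There are at least $T/(2\ell)$ such intervals with disjoint interiors, so $\|y\|_{L^2}^2\ge T\ell^2/96$. Now apply \eqref{eq:ysmall}.
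\end{proof}

\subsection{Performance of the pulse}

The tone \eqref{eq:tone} alone would leave an energy shift of order $1/A$ that depends on the auxiliary. This would contribute to the infidelity at the leading order. Cycling the arcs through the four Pauli frames removes it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For this pulse, $\sup|y|=O(A^{-1})$, $K(0)=K(T)=0$ and $X_j(T)=\sigma_j$. Write
\[
 X_j=\sigma_j-i[K,\sigma_j]+E_j .
\]
By \eqref{eq:backward}, $E_j(T)=0$ and $\dot E_j=-i[\dot K,E_j]-\mathcal L^\dagger E_j+S_j$, where $S_j=-[\dot K,[K,\sigma_j]]+i\mathcal L^\dagger[K,\sigma_j]$. The Jacobi identity gives
\[
 S_j=-\frac12\frac d{dt}[K,[K,\sigma_j]]+[\Xi,\sigma_j],\qquad \Xi=i\mathcal L^\dagger K-\tfrac12[\dot K,K]=O(A^{-1}).
\]

We estimate $\int_t^TS_j\,dt'$. The total derivative contributes $O(A^{-2})$. The connections have total duration $O(M/A)$ and contribute $O(M/A^2)$.

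Next, divide the arcs into consecutive groups of four. At equal times after the start of each arc in a group, the four values of $y$ are $P_l^{\mathsf T}y_0$ for a common vector $y_0$. The values of $K$ are thus $\sigma_lK_{y_0}\sigma_l$, and those of $\Xi$ are $\sigma_l\Xi_0\sigma_l$ for a common operator $\Xi_0$. The sum $\sum_{l=0}^3\sigma_l\Xi_0\sigma_l$ acts only on the auxiliary, so it commutes with $\sigma_j$. Complete groups therefore contribute nothing. There is at most one incomplete group, and it contributes $O(\Delta/A)=O(1/(AM))$.

With $M=\lceil\sqrt A\,\rceil$, we obtain $\sup_t\|\int_t^TS_j\,dt'\|=O(A^{-3/2})$. Gr\"onwall's inequality, applied to the integral equation for $E_j$, then gives $\sup_t\|E_j\|=O(A^{-3/2})$.

Insert these estimates into \eqref{eq:identity}. The term at time zero is $O(A^{-3})$. Dropping $E_j$ from the integral costs $O(A^{-5/2})$, and replacing $\rho$ by $\rho_0$ costs $O(A^{-3})$ by \eqref{eq:state}. Equation \eqref{eq:isotropy} now gives
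\[
 \varepsilon=\frac14\int_0^T\Gamma|y|^2dt+O(A^{-5/2}).
\]
On the arcs, $|y|^2=4\kappa/A^2$. The connections change the integral by $O(M/A^3)=O(A^{-5/2})$, which completes the proof.
\end{proof}

\subsection{Discussion}

Graybox learning, reinforcement learning and optimization on an exact model all end by selecting a pulse. Theorem~\ref{thm:main}(a) applies to any admissible pulse, however it was found. No amount of data can therefore lower the error of our pulse by more than a relative $O(A^{-1/2})$. The same bound limits high-order schemes such as \cite{KLV}, which are designed for bounded Hamiltonian baths. At fixed $T$, they cannot improve on the $A^{-2}$ law in the environments considered here.

The results also give a precise form to two observations in \cite{YN}. The first is the advantage of a second control axis. For fixed $\omega_s$, the optimal two-axis error tends to zero as $A$ grows, whereas the single-axis error stays above a positive constant. The second is the competition between noise strength and amplitude. For the fermionic model, the optimum depends on the environment only through $|V|^2(\gamma_L+\gamma_R)$ at leading order. The auxiliary frequency, its initial temperature and the choice of gate do not enter at that order.

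The optimal detuning has a simple interpretation at $\delta=0$. For a tone $w=e^{-i\nu s}$ of arbitrary frequency $\nu>0$, the relations \eqref{eq:primal} give $|z|^2=\nu^{-2}+8\nu^2$. A slow tone fails to average the noise along the drive direction, while a fast tone barely moves the qubit. The minimum is $4\sqrt2$, at $\nu=2^{-3/4}$. Lemma~\ref{lem:calibration} shows that no other modulation of phase or amplitude improves on this compromise.

There are limits to what has been shown. Theorem~\ref{thm:main} is asymptotic in $A$ for a fixed environment, and we have not evaluated its constants $C$ and $A_0$. It therefore does not certify a fidelity at the particular amplitude simulated in \cite{YN}, where learning may still help. We report no simulations. Our pulse has phase jumps and is not a Gaussian train, so a bandwidth limit would affect the upper bound, although the lower bounds would remain valid. For the per-axis constraint used in \cite{YN}, the leading constant is determined only within a factor of two. Finally, the proof covers the bosonic mode at every finite truncation, but its constants are not uniform in the truncation.

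\section{Conclusion}
\label{sec:conclusion}

We have determined the leading-order optimal gate error for an amplitude-limited qubit that exchanges excitations with an unknown damped auxiliary system. An exact formula for the infidelity reduces the problem to minimizing the mean square of an error curve, and an explicit auxiliary function proves that a detuned circular drive is the global minimizer. The resulting pulse needs no training data and matches a lower bound that holds for all admissible controls. We have also proved that one control axis cannot reach arbitrarily small error. Natural next steps are to obtain useful constants at moderate amplitude, to include dephasing and bandwidth limits, and to treat infinite-dimensional auxiliaries.

\end{document}
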